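\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\Cv}{\mathcal C}
\renewcommand{\H}{\mathcal H}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\fat}{fat}
\DeclareMathOperator{\sh}{sh}
\allowdisplaybreaks

\begin{document}

\title[Sharp Kolmogorov Width Decay for Multi-Layer Networks]{Sharp Kolmogorov Width Decay for Multi-Layer ReLU Networks: Every Layer Changes the Exponent}
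\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate at which functions in $C^r([0,1]^d)$ can be approximated by ReLU networks with $L$ hidden layers, arbitrary width and path norm at most $t$. The rate is $t^{-r/(s_L-r)}$ for an explicit critical smoothness $s_L$, which decreases strictly with $L$ in every dimension $d\geq2$. Upper and lower bounds agree up to constants if $d\geq 4$ and up to a factor $t^{o(1)}$ if $d=2,3$. We also find the metric entropy of these network classes and construct single functions which are poorly approximable on all scales.
\end{abstract}

\maketitle

\section{Introduction}

A neural network with small path norm can be learned from few samples, however wide it is. E and Wojtowytsch \cite{EW} showed that this property limits approximation. Let $B^L$ be the closure of the class of ReLU networks on $Q=[0,1]^d$ with $L$ hidden layers and path norm at most one, and let $\W^L$ be the `tree-like' function space with this unit ball. They proved that the unit ball of Lipschitz space cannot be approximated in $L^2(Q)$ by $tB^L$ at a rate better than $t^{-2/(d-2)}$. Their argument uses only the Monte-Carlo rate on $B^L$, and so it gives the same exponent for all $L$.

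The true exponent depends on the depth. Define
\begin{equation}\label{eq exponents}
s_1=\frac{d+3}2,\qquad
s_{L+1}=\begin{cases}\dfrac d2+2-\dfrac d{s_L}&\text{if }d\neq2,\\[2mm] \dfrac52-\dfrac1{2s_L-2}&\text{if }d=2.\end{cases}
\end{equation}
We prove that, for all $d,L\geq1$,
\begin{enumerate}
\item the worst-case error of approximating the unit ball of $C^r(Q)$ by $tB^L$ is of order $t^{-r/(s_L-r)}$ whenever $0<r<s_L$. This holds in $L^q(\P)$ for all $1\leq q\leq\infty$ and all data distributions $\P$ which are not singular with respect to Lebesgue measure.
\item one fixed function in $C^r(Q)$ realizes this exponent along the whole limit $t\to\infty$.
\item the metric entropy and the fat-shattering dimension of $B^L$ are of order $\eps^{-d/s_L}$.
\end{enumerate}
The orders in (1) and (3) are exact up to constants, except when $d\in\{2,3\}$ and $L\geq2$, where we identify only the exponents. See Theorems \ref{theorem width} and \ref{theorem entropy} for the precise statements. For Lipschitz functions and $d\geq3$, the exponent is $\frac2{d+1}$ with one hidden layer and $\frac{2(d+3)}{d^2+d+6}$ with two. The exponent $\frac2{d-2}$ of \cite{EW} is never attained, but for $d\geq4$ it is the limit as $L\to\infty$.

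The case $L=1$ was essentially known. The approximation rate is due to Bach \cite{Bach} for Lipschitz functions and to Yang and Zhou \cite{YZ} in general, and the $L^2$-entropy is due to Siegel and Xu \cite{SX}. For $L\geq2$, the best bounds we know of leave a polynomial gap which does not depend on $L$. The upper bound is the shallow rate $t^{-2r/(d+3-2r)}$. The lower bound has exponent $\frac{2r}{d-2r}$ for $r<d/2$, see Jiao, Wang and Yang \cite{JWY}, and Na and Yang \cite{NY} for a single target function along a sequence of scales. Nakhleh and Nowak \cite{NN} place the entropy exponent of $B^L$ between $\frac{2d}{d+3}$ and $2$, and show that depth has no effect if $d=1$. Li and Yang \cite{LY} ask, for errors in Sobolev norms, whether depth improves the rates under a norm constraint. Separations between one and two hidden layers are found in \cite{EWrep,POWSS}. Our results separate every depth from the next in each fixed dimension $d\geq2$. For the spaces $\W^L$, statements (1) and (2) also answer the questions of \cite[Section 5.1]{EW} about measures with a density and about replacing the upper limit by a lower limit.

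The recursion \eqref{eq exponents} has a simple origin. One additional layer can multiply a one-dimensional oscillation of frequency $N$, which has norm $N^2$, by an arbitrary modulation of frequency $M$, which has norm $M^{s_L}$. Averaging such products yields every bounded function of frequency $N$ at a cost of $(N/M)^{d/2}(N^2+M^{s_L})$, and optimizing in $M$ gives $N^{s_{L+1}}$. No construction is better, because networks of bounded path norm are differences of convex functions, whose second differences are small in $L^1$. In the plane, a different construction based on random curves is more efficient.

Section \ref{section abstract} contains two general lemmas which lead from shattering to entropy and from entropy to slow approximation. We state the main results in Section \ref{section main} and prove them there, apart from the planar estimates, which occupy Section \ref{section plane}. Section \ref{section discussion} lists what remains open. Appendix \ref{appendix} collects the properties of $\W^L$ that we use.

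\subsection{Notation}
Let $\sigma(z)=\max\{z,0\}$. The set $B^0$ consists of the functions $w\cdot x+b$ on $Q$ with $|w|_{\ell^1}+|b|\leq1$, and $B^{L+1}$ is the closed convex hull of $\{\pm\sigma(f):f\in B^L\}$ in $C^0(Q)$. We write $C^r=C^{k,\alpha}(Q)$ for $r=k+\alpha$ with $0<\alpha\leq1$, so $r=1$ corresponds to Lipschitz functions. The class of convex $1$-Lipschitz functions on $\R^d$ is $\Cv$.

By $\H(\F,Z,\eps)$ we denote the logarithm of the least number of closed $\eps$-balls in $Z$ which cover $\F$. A probability measure $\P$ on $Q$ is \emph{non-singular} if its absolutely continuous part is not zero. Constants in $\lesssim$ and $\asymp$ may depend on $d,L,r,q$, on auxiliary exponents and, in lower bounds, on $\P$. They never depend on scales or point sets.

We fix smooth even functions $\psi,\tilde\psi:\R\to[0,1]$ with $\spt\psi\subseteq[-1,1]$ and $\sum_{i\in\Z}\psi(\cdot-i)=1$, and with $\spt\tilde\psi\subseteq[-2,2]$ and $\tilde\psi=1$ on $[-1,1]$. For $k\in\Z^d$ we set $\chi_k(y)=\prod_j\psi(y_j-k_j)$.

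\section{Two Abstract Lemmas}\label{section abstract}

\subsection{From Shattering to Entropy}
Let $\F$ be a symmetric convex class of functions $Q\to[-1,1]$. A finite set $S$ is \emph{$\eps$-shattered} by $\F$ if for every $\xi\in\{\pm1\}^S$ there is $f\in\F$ with $\xi f\geq\eps$ on $S$. The maximal size of such a set is $\fat(\F,\eps)$. This is the usual fat-shattering dimension: if $\xi(f_\xi-g)\geq\eps$ for a fixed $g$ and all $\xi$, then $(f_\xi-f_{-\xi})/2$ has the required property.

The next lemma is a version of results of Rudelson and Vershynin \cite{RV}. We include a short proof, which uses the halving argument of \cite{AHHM}.

\begin{lemma}\label{lemma entropy}
\begin{enumerate}
\item Let $S\subset Q$ have at most $m$ points. Assume that no subset of $S$ with more than $v_\lambda>0$ points is $\lambda/2$-shattered by $\F$. Then
\[
\H(\F,\ell^\infty(S),\eps)\leq\sum_\lambda 2v_\lambda\log^2(e+em/v_\lambda),
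\]
where $\lambda$ runs over the numbers $(3/4)^i>\eps$ with $i\geq0$.
\item If $\fat(\F,\eps)\lesssim\eps^{-p}$ for some $p>0$, and $1\leq q<\infty$, then $\H(\F,L^q(\nu),\eps)\lesssim\eps^{-p}$ uniformly over all probability measures $\nu$ on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Uniform norm.} It suffices to cover the part of $\F$ in a ball of radius $\lambda$ around $g\in\R^S$ by $\exp(2v_\lambda\log^2(e+em/v_\lambda))$ balls of radius $3\lambda/4$. To $f$ in this ball assign the partial sign pattern $c_f$, which is $\pm1$ where $\pm(f-g)\geq\lambda/2$ and undefined elsewhere. If $\bar c\in\{\pm1\}^S$ extends $c_f$, then $|f-g-\lambda\bar c/4|\leq3\lambda/4$.

For a family $\mathcal P$ of partial patterns, let $\sh(\mathcal P)$ be the number of subsets of $S$ on which $\mathcal P$ realizes all sign patterns. Put $\mathcal P_{x,\pm}=\{c\in\mathcal P:c(x)=\pm1\}$. Then $\sh(\mathcal P)\geq\sh(\mathcal P_{x,+})+\sh(\mathcal P_{x,-})$, since a set counted twice on the right is counted on the left both with and without $x$.

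To extend $c_f$, start with the family $\mathcal P$ of all patterns that occur and go through $S$ in a fixed order. At $x$, let $\tau$ be the sign which maximizes $\sh(\mathcal P_{x,\tau})$, with ties broken in favor of $+$. If $c_f(x)=-\tau$, set $\bar c(x)=-\tau$ and replace $\mathcal P$ by $\mathcal P_{x,-\tau}$. Otherwise set $\bar c(x)=\tau$. Each replacement at least halves $\sh(\mathcal P)$, which remains positive. Since $\sum_{i\leq v}\binom mi\leq(e+em/v)^v$ for all $v>0$, there are at most $u=2v_\lambda\log(e+em/v_\lambda)$ replacements. Their locations determine $\bar c$, so at most $(e+em/u)^u\leq(e+em/v_\lambda)^u$ extensions occur.

{\bf Integral norms.} Under the hypothesis of (2), part (1) gives
\begin{equation}\label{eq sup entropy}
\H(\F,\ell^\infty(S),\eps)\lesssim\eps^{-p}\log^2(e+m\eps^p).
\end{equation}
Take $e^H\geq2$ functions in $\F$ with pairwise $L^q(\nu)$-distances greater than $\eps$. For each pair $f,g$ there is $k\geq0$ such that $\nu(|f-g|>2^{k-1}\eps)\geq2^{-k(q+1)-2}$, as otherwise $\int|f-g|^q\d\nu\leq(2^{-q}+\frac12)\eps^q$. Let $S_k$ consist of $\lceil 8H2^{k(q+1)}\rceil$ independent samples from $\nu$. By a union bound, with positive probability every pair differs by more than $2^{k-1}\eps$ somewhere on $S_k$ for some $k$. Hence
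\[
H\leq\sum_{k\geq0}\H(\F,\ell^\infty(S_k),2^{k-2}\eps)\lesssim\eps^{-p}\log^2(e+H\eps^p)
\]
by \eqref{eq sup entropy}. This implies $H\eps^p\lesssim1$.
\end{proof}

\subsection{Slow Approximation on All Scales}
Fix a smooth function $0\leq\vartheta\leq1$ with compact support in $(0,1)^d$ which is positive at the center of $Q$. For independent uniform signs $\xi_{j,k}$, set
\begin{equation}\label{eq random function}
\phi_j(x)=\sum_{k\in\{0,\dots,2^j-1\}^d}\xi_{j,k}\,\vartheta(2^jx-k),\qquad \phi=\sum_{j\geq1}a_j2^{-jr}\phi_j,
\end{equation}
where $a_j=1$ if $r\notin\N$ and $a_j=j^{-2}$ if $r\in\N$. Since $\|\partial^\alpha\phi_j\|_\infty\lesssim2^{j|\alpha|}$, the functions $\phi$ and $2^{-jr}\phi_j$ are bounded in $C^r$, uniformly in $j$ and in the signs.

\begin{lemma}\label{lemma slow}
Let $\P$ be non-singular, $0<r<s$ and $\gamma=\frac r{s-r}$. Assume that $0\in\F$, that $\F$ is convex, and that $\H(\F,L^1(\P),\eps)\lesssim\eps^{-d/s}$. Then for $t\geq2$
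\[
\sup_{\|g\|_{C^r}\leq1}\dist_{L^1(\P)}(g,t\F)\gtrsim t^{-\gamma}.
\]
Moreover, almost surely there is $c>0$ such that for all $t\geq2$
\[
\dist_{L^1(\P)}(\phi,t\F)\geq c\begin{cases}t^{-\gamma}&\text{if }r\notin\N,\\ t^{-\gamma}(\log t)^{-2-2\gamma}&\text{if }r\in\N.\end{cases}
\]
\end{lemma}

\begin{proof}
{\bf Small ball estimate.} Choose a non-zero measure $\P'\leq\P$ with Lebesgue density at most one, and let $w_k=\int\vartheta(2^jx-k)\d\P'\leq2^{-jd}$. As $j\to\infty$, the sum $\sum_kw_k$ tends to $4c_0:=\P'(Q)\int\vartheta>0$. Let $g$ be any fixed function. On the $k$-th dyadic cube, at least one of the two values of $\xi_{j,k}$ gives $\int|\phi_j-g|\d\P'\geq w_k$. By Hoeffding's inequality there is $c_1>0$ such that, for large $j$ and all $g$,
\begin{equation}\label{eq small ball}
\Pr\big(\|\phi_j-g\|_{L^1(\P)}\leq c_0\big)\leq\exp(-c_12^{jd}).
\end{equation}

{\bf Union bound.} Let $b_j=a_j2^{-jr}$ and $t_j=c_2b_j2^{js}$. If $c_2$ is small, $t_j\F$ is covered by $\exp(c_12^{jd}/2)$ balls of radius $c_0b_j/2$. Conditioning on all levels except the $j$-th and using \eqref{eq small ball}, we obtain
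\[
\Pr\big(\dist_{L^1(\P)}(\phi,t_j\F)<c_0b_j/2\big)\leq\exp(-c_12^{jd}/2).
\]
By the Borel--Cantelli lemma, almost surely only finitely many of these events occur. The second claim follows from $b_j\asymp a_j^{1+\gamma}t_j^{-\gamma}$, from $t_{j+1}\asymp t_j$ and $j\asymp\log t_j$ for large $j$, and from the monotonicity of the distance in $t$. For the first claim, apply the same union bound to $2^{-jr}\phi_j$ alone, with $a_j$ replaced by $1$.
\end{proof}

\section{Approximating H\"older Functions by Multi-Layer Networks}\label{section main}

\subsection{Main Results}
The recursion \eqref{eq exponents} is solved by $s_L=2$ if $d=1$, by $s_L=2+(2^{L+1}-2)^{-1}$ if $d=2$, and by
\[
\frac1{s_L-d/2}=\frac23\Big(\frac d4\Big)^{L-1}+\frac12\sum_{k=0}^{L-2}\Big(\frac d4\Big)^k\qquad\text{if }d\geq3.
\]
For $d\geq2$, the sequence $s_L$ decreases strictly to $\max\{2,d/2\}$. We call the pair $(d,L)$ \emph{regular} if $d\notin\{2,3\}$ or $L=1$. As in \cite{EW}, we consider the width
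\[
\rho(t)=\sup_{\|g\|_{C^r}\leq1}\ \inf_{\|f\|_{\W^L}\leq t}\|g-f\|_{L^q(\P)}.
\]

\begin{theorem}\label{theorem width}
Let $d,L\geq1$, $1\leq q\leq\infty$, and let $\P$ be non-singular. If $r>s_L$, then $C^r$ embeds into $\W^L$. If $0<r<s_L$, the following hold with $\gamma=\frac r{s_L-r}$.
\begin{enumerate}
\item $\rho(t)=t^{-\gamma+o(1)}$ as $t\to\infty$. If $(d,L)$ is regular, then $\rho(t)\asymp t^{-\gamma}$ for $t\geq1$.
\item There exists $\phi\in C^r$ with $\dist_{L^q(\P)}(\phi,tB^L)=t^{-\gamma+o(1)}$ as $t\to\infty$. If $(d,L)$ is regular, this distance is $\asymp t^{-\gamma}$ for $r\notin\N$ and $\gtrsim t^{-\gamma}(\log t)^{-2-2\gamma}$ for $r\in\N$, for all $t\geq2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem entropy}
Let $d,L\geq1$, $1\leq q<\infty$, and let $\P$ be non-singular. As $\eps\to0$, both $\fat(B^L,\eps)$ and $\H(B^L,L^q(\P),\eps)$ are $\eps^{-d/s_L+o(1)}$. If $(d,L)$ is regular, both are $\asymp\eps^{-d/s_L}$. The upper bounds hold uniformly over all probability measures $\P$ on $Q$.
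\end{theorem}

Choosing $s_{L+1}<r<s_L$ in Theorem \ref{theorem width} separates consecutive depths.

\begin{corollary}
Let $d\geq2$ and $L\geq1$. Then $\W^L\subsetneq\W^{L+1}$. More precisely, there is a function in $\W^{L+1}$ whose $L^1(Q)$-distance from $tB^L$ is bounded below by a negative power of $t$ for large $t$.
\end{corollary}

Both theorems rest on two estimates. Let $A_L(N)$ be the supremum of $\|u\|_{\W^L}$ over real $2\pi$-periodic trigonometric polynomials $u$ of degree at most $N$ in each variable with $\|u\|_{L^\infty(\R^d)}\leq1$.

\begin{lemma}\label{lemma complexity}
$\fat(B^L,\eps)\lesssim\eps^{-d/s}$ for every $0<s<s_L$, and for $s=s_L$ if $(d,L)$ is regular.
\end{lemma}

\begin{lemma}\label{lemma representation}
$A_L(N)\lesssim N^s$ for every $s>s_L$, and for $s=s_L$ if $d\neq2$ or $L=1$.
\end{lemma}

We now prove these lemmas when $d\neq2$ or $L=1$. The remaining cases are treated in Section \ref{section plane}.

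\subsection{The Complexity of the Unit Ball}
We first need a substitute for second differences on an arbitrary point set $S$. A \emph{dependence} on $S$ is a signed measure $\mu$ on $S$ with at most $d+2$ atoms and total variation one which annihilates affine functions. Any $d+2$ points carry one. The following lemma combines the map $x+\nabla\Phi(x)$, which goes back to Dudley and Bronshtein \cite{Dudley,Bronshtein}, with a minimax argument in the spirit of matchings with low crossing number \cite{CW}.

\begin{lemma}\label{lemma dependence}
Let $S\subset Q$ have $n\geq2d+4$ points and set $h=n^{-1/d}$. There is a finitely supported probability distribution $\Pi$ on dependences $\mu$ on $S$ such that
\[
\diam(\spt\mu)\lesssim h,\qquad\E_\Pi|\mu(x)|\lesssim\frac1n\quad\forall\,x\in S,\qquad\E_\Pi|\langle\mu,\varphi\rangle|\lesssim h^2\quad\forall\,\varphi\in\Cv.
\]
\end{lemma}

\begin{proof}
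By mollification it suffices to consider smooth $\varphi$. Select one dependence for each set of $d+2$ points in $S$ of diameter at most $Ch$. Consider the game in which one player picks one of these finitely many $\mu$, the other picks $(\varphi,x)$, and the first pays $h^{-2}|\langle\mu,\varphi\rangle|+n|\mu(x)|$. By the minimax theorem, it suffices to answer every finitely supported mixed strategy of the second player at bounded cost. Let $\pi$ and $w$ be the distributions of $\varphi$ and $x$ under such a strategy, and put $\Phi=\int\varphi\d\pi\in\Cv$.

At least $n/2$ points of $S$ satisfy $w(x)\leq2/n$. The map $T(x)=x+\nabla\Phi(x)$ sends $Q$ into $[-1,2]^d$, which can be cut into at most $n/(2d+4)$ cubes of side $\lesssim h$. So $d+2$ of these points $x_0,\dots,x_{d+1}$ are mapped into the same cube. For them,
\begin{equation}\label{eq monotone}
|x_i-x_0|^2+\big(\nabla\Phi(x_i)-\nabla\Phi(x_0)\big)\cdot(x_i-x_0)=\big(T(x_i)-T(x_0)\big)\cdot(x_i-x_0)\lesssim h|x_i-x_0|.
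\end{equation}
Both terms on the left are non-negative, so $|x_i-x_0|\lesssim h$ and both are $\lesssim h^2$.

Let $\mu$ be the dependence selected for these points, and let $D_\varphi(x)=\varphi(x)-\varphi(x_0)-\nabla\varphi(x_0)\cdot(x-x_0)\geq0$. By convexity, $D_\Phi(x_i)$ is at most the second term in \eqref{eq monotone}. Since $\langle\mu,\varphi\rangle=\langle\mu,D_\varphi\rangle$ and $D_\varphi$ is linear in $\varphi$,
\[
\int|\langle\mu,\varphi\rangle|\d\pi\leq\sum_i|\mu(x_i)|\,D_\Phi(x_i)\lesssim h^2.
\]
Finally, $n\sum_xw(x)|\mu(x)|\leq2$.
\end{proof}

Given $\Pi$, define $U:\R^S\to L^2(\Pi)$ by $(UF)(\mu)=\langle\mu,F\rangle$, and let $\nu=\E_\Pi|\mu|$, a probability measure on $S$. By Jensen's inequality and Lemma \ref{lemma basic}(2), we have for $1\leq q\leq\infty$ and $f\in B^L$
\begin{equation}\label{eq U}
\|UF\|_{L^q(\Pi)}\leq\|F\|_{L^q(\nu)},\qquad\|U\sigma(f)\|_{L^1(\Pi)}\lesssim h^2,\qquad\|U\sigma(f)\|_{L^\infty(\Pi)}\lesssim h.
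\end{equation}
Let $G$ be a standard Gaussian vector in $L^2(\Pi)$ and $Z=\sum_{x\in S}|\langle G,U1_{\{x\}}\rangle|$.

\begin{lemma}\label{lemma gaussian}
We have $\E Z\gtrsim\sqrt n$ and $\Pr(Z\leq\E Z/2)\leq e^{-cn}$ for some $c=c(d)>0$. If $S$ is $\eps$-shattered by $B^{L+1}$, where $L\geq0$, then
\[
\eps Z\leq\sup_{f\in B^L}|\langle G,U\sigma(f)\rangle|.
\]
\end{lemma}

\begin{proof}
The numbers $m_x=\|U1_{\{x\}}\|_{L^2(\Pi)}^2=\E_\Pi\mu(x)^2$ satisfy $m_x\lesssim1/n$ and $\sum_xm_x\geq\frac1{d+2}$. Hence $\E Z=\sqrt{2/\pi}\sum_x\sqrt{m_x}\gtrsim\sqrt n$. By \eqref{eq U}, $Z=\sup_{|F|\leq1}\langle G,UF\rangle$ is a $1$-Lipschitz function of $G$, and Gaussian concentration gives the tail bound. If $S$ is $\eps$-shattered, some $F\in B^{L+1}$ satisfies $\langle G,UF\rangle\geq\eps Z$. The supremum of this linear functional over $B^{L+1}$ equals its supremum over the generators $\pm\sigma(f)$.
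\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma complexity} for $d\neq2$ or $L=1$]
We must show that $\eps\lesssim h^s$ if a set $S$ of $n=h^{-d}$ points is $\eps$-shattered. We may assume that $n\geq2d+4$.

{\bf One hidden layer.} To avoid a logarithmic loss, we use a partial coloring argument, cf.\ \cite{Gluskin,Matousek}. Let $\Sigma$ be the unit sphere of $\ell^1$ in $\R^{d+1}$, and let $u_\theta=U\sigma(\theta\cdot(x,1))$ for $\theta\in\Sigma$. Interpolating between $L^1$ and $L^\infty$ in \eqref{eq U} gives
\[
\|u_\theta\|_{L^2(\Pi)}\lesssim h^{3/2},\qquad\|u_\theta-u_{\theta'}\|_{L^2(\Pi)}\lesssim h\,|\theta-\theta'|^{1/2}.
\]
Take $2^{-k}h$-nets $\Sigma_k\subset\Sigma$ with $\lesssim2^{kd}n$ points, and link each point of $\Sigma_k$ to a nearest point of $\Sigma_{k-1}$. Let $T_0=\{u_\theta:\theta\in\Sigma_0\}$, and for $k\geq1$ let $T_k$ consist of the differences $u_\theta-u_{\theta'}$ along these links. Then $\#T_k\lesssim2^{kd}n$, and the elements of $T_k$ have norm $\lesssim2^{-k/2}h^{3/2}$.

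\v Sid\'ak's inequality \cite{Sidak} states that $\Pr(\bigcap_i\{|X_i|\leq c_i\})\geq\prod_i\Pr(|X_i|\leq c_i)$ for centered jointly Gaussian $X_i$. Thus the event that $|\langle G,z\rangle|\leq A(k+1)\|z\|$ for all $k$ and all $z\in T_k$ has probability at least
\[
\prod_{k\geq0}\big(1-2e^{-A^2(k+1)^2/2}\big)^{\#T_k}>e^{-cn}
\]
if $A=A(d)$ is large. It therefore meets the event $\{Z>\E Z/2\}$. Summing along chains, we find $\eps\sqrt n\lesssim h^{3/2}$ from Lemma \ref{lemma gaussian}. This means that $\eps\lesssim h^{s_1}$.

{\bf Adding a layer.} Assume that $\fat(B^L,\eps)\lesssim\eps^{-p}$ with $1<p<2$, and that $S$ is $\eps$-shattered by $B^{L+1}$. Choose $2<q<\infty$ so large that $\kappa:=\frac q{2(q-1)}<\frac p2$. By Lemma \ref{lemma entropy}, for each dyadic $\lambda\leq1$ there is a $\lambda$-net of $B^L$ in $L^q(\nu)$, contained in $B^L$, with at most $\exp(C\lambda^{-p})$ elements. For $\lambda=1$ we take $\{0\}$.

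If $f,g\in B^L$ and $\|f-g\|_{L^q(\nu)}\lesssim\lambda$, then \eqref{eq U} and the inequality $\|\cdot\|_{L^2}\leq\|\cdot\|_{L^1}^{1-\kappa}\|\cdot\|_{L^q}^\kappa$ yield
\[
\|U\sigma(f)-U\sigma(g)\|_{L^2(\Pi)}\lesssim\min\{\lambda,\ h^{2-2\kappa}\lambda^\kappa\}.
\]
The expected maximum of $m\geq2$ centered Gaussians of variance at most one is $\lesssim\sqrt{\log m}$. Chaining along the nets therefore gives
\[
\eps\sqrt n\lesssim\E\sup_{f\in B^L}|\langle G,U\sigma(f)\rangle|\lesssim\sum_{\lambda\leq h^2}\lambda^{1-p/2}+h^{2-2\kappa}\sum_{\lambda>h^2}\lambda^{\kappa-p/2}\lesssim h^{2-p}.
\]
Hence $\eps\lesssim h^{d/2+2-p}$. If $d\geq4$, we have $d/2<s_L<d$ for all $L$, so the induction runs with $p=d/s_L$. If $d=3$, we have $1\leq d/s_L<2$, and we let $p$ decrease to $d/s_L$ in each step.

{\bf Dimension one} (see also \cite{NN}). Alternating signs on $n$ points of $[0,1]$ force $f'$ to have total variation at least $2\eps(n-2)^2$. By Lemma \ref{lemma basic}(2), this variation is at most $4$.
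\end{proof}

\subsection{Representing Oscillatory Functions}
We use the standard Littlewood--Paley decomposition with multipliers $\prod_i\tilde\psi(2^{-j}\zeta_i)$. A function $g\in C^r$ has a $2\pi$-periodic extension of comparable norm, and
\begin{equation}\label{eq LP}
g=\sum_{j\geq0}u_j,\qquad\deg u_j\leq2^{j+1},\qquad\|u_j\|_\infty\lesssim2^{-jr}\|g\|_{C^r}.
\end{equation}
If $v$ is supported in $[-2,2]^d$ and $\|\partial^\alpha v\|_\infty\lesssim M^{|\alpha|}$ for all $\alpha$, the pieces of its periodization are bounded by $C_m\min\{1,(M2^{-j})^m\}$ for all $m$. For such $v$ and $M\geq1$, it follows that
\begin{equation}\label{eq modulation}
A_L(N)\lesssim N^s\text{ for all }N\qquad\Longrightarrow\qquad\|v\|_{\W^L}\lesssim M^s.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemma representation} for $d\neq2$ or $L=1$]
Let $u$ be a trigonometric polynomial of degree at most $N\in\N$ with $|u|\leq1$.

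{\bf One hidden layer.} This case is known \cite{Bach,YZ,MSX}, and we recall the argument. For $f=u\prod_j\tilde\psi(x_j)$, Fourier inversion in polar coordinates reads
\[
f(x)=\int_{S^{d-1}}g_\theta(\theta\cdot x)\d\theta,\qquad g_\theta(y)=(2\pi)^{-d}\operatorname{Re}\int_0^\infty\hat f(\tau\theta)\,\tau^{d-1}e^{i\tau y}\d\tau.
\]
By Lemma \ref{lemma basic}(3) and Plancherel's theorem,
\[
\|u\|_{\W^1}\lesssim\int_{S^{d-1}}\|g_\theta\|_{H^2(\R)}\d\theta\lesssim\|f\|_{H^{(d+3)/2}(\R^d)}\lesssim N^{s_1}.
\]

{\bf Tensor product expansion.} Now assume that $A_L(N)\lesssim N^s$ with $s\geq2$. Let $I=\{0,\dots,N\}^d$ and $\psi_m(y)=y^m\psi(y)$. Expanding $u$ into its Taylor series around $i/N$ on the support of $\chi_i(N\cdot)$, we obtain on $Q$
\[
u=\sum_\alpha\frac{u_\alpha}{\alpha!},\qquad u_\alpha(x)=\sum_{i\in I}c_{\alpha,i}\prod_{j=1}^d\psi_{\alpha_j}(Nx_j-i_j),
\]
where $c_{\alpha,i}=N^{-|\alpha|}\partial^\alpha u(i/N)$. By Bernstein's inequality, $|c_{\alpha,i}|\leq1$. Fix $\alpha$, take independent uniform signs $\xi^j_m$, and set
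\[
a_j(x)=\sum_{m=0}^N\xi^j_m\,\psi_{\alpha_j}(Nx_j-m),\qquad\xi_i=\xi^1_{i_1}\cdots\xi^d_{i_d}.
\]
Then $|a_j|\leq1$. As $a_j$ depends on one variable only, $\|a_j\|_{\W^L}\lesssim(1+|\alpha|)^2N^2$ by Lemma \ref{lemma basic}.

{\bf Modulation.} Let $M=\lceil N^{2/s}\rceil\leq N$. For $k\in\{0,\dots,M\}^d$, let $I_k$ consist of those $i\in I$ for which the supports of $\chi_i(N\cdot)$ and $\chi_k(M\cdot)$ meet. Then $\#I_k\lesssim(N/M)^d$.

The variables $\xi_i$ are orthonormal. Every $Y$ in their span satisfies $\|Y\|_{L^4}\leq3^{d/2}\|Y\|_{L^2}$ by Bonami's inequality \cite{Bonami}, and hence $\|Y\|_{L^2}\leq3^d\|Y\|_{L^1}$. By the Hahn--Banach theorem, there are random variables $\eta_k$ with
\[
\E[\eta_k\xi_i]=c_{\alpha,i}\quad\forall\,i\in I_k,\qquad|\eta_k|\leq3^d\Big(\sum_{i\in I_k}c_{\alpha,i}^2\Big)^{1/2}\lesssim(N/M)^{d/2}.
\]
Thus $\E[\eta_ka_1\cdots a_d]=u_\alpha$ on the support of $\chi_k(M\cdot)$. With $v=(M/N)^{d/2}\sum_k\eta_k\chi_k(M\cdot)$, we have on $Q$
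\[
u_\alpha=(N/M)^{d/2}\,\E[v\,a_1\cdots a_d].
\]
Here $|v|\lesssim1$, and $\|v\|_{\W^L}\lesssim M^s\lesssim N^2$ by \eqref{eq modulation}. Lemma \ref{lemma basic}(4) gives
\[
\|u_\alpha\|_{\W^{L+1}}\lesssim(1+|\alpha|)^2N^2(N/M)^{d/2}.
\]
Summing over $\alpha$, we conclude that $A_{L+1}(N)\lesssim N^{d/2+2-d/s}$.
\end{proof}

\subsection{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{theorem width}]
Let $s$ be admissible in Lemma \ref{lemma representation} and $\|g\|_{C^r}\leq1$. If $r>s$, the series \eqref{eq LP} converges in $\W^L$. If $r<s$, its $J$-th partial sum has $\W^L$-norm $\lesssim2^{J(s-r)}$ and uniform error $\lesssim2^{-Jr}$. Hence $\rho(t)\lesssim t^{-r/(s-r)}$.

Now let $s>r$ be admissible in Lemma \ref{lemma complexity}. By Lemma \ref{lemma entropy}, the class $\F=B^L$ satisfies the hypothesis of Lemma \ref{lemma slow}. This gives the lower bounds in $L^1(\P)$, and hence in $L^q(\P)$. If $(d,L)$ is regular, we take $s=s_L$ throughout. Otherwise we let $s$ tend to $s_L$ along a sequence. The random function \eqref{eq random function} does not depend on $s$, so almost every realization works for the whole sequence.
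\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem entropy}]
The upper bounds follow from Lemmas \ref{lemma complexity} and \ref{lemma entropy}. For the lower bounds, let $s$ be admissible in Lemma \ref{lemma representation}. By \eqref{eq modulation}, there is $c>0$ such that $c\,2^{-js}\phi_j\in B^L$ for all choices of signs. So the centers of the $2^{jd}$ dyadic cubes are $c'2^{-js}$-shattered. By \eqref{eq small ball}, at least $\exp(c_12^{jd})$ balls of radius $cc_02^{-js}$ are needed to cover $B^L$ in $L^1(\P)$.
\end{proof}

\begin{remark}
For $r\in\N$, some loss in Theorem \ref{theorem width}(2) is unavoidable. Let $\P$ be Lebesgue measure, $q<\infty$ and $(d,L)$ regular. Every $g\in C^r$ lies in the Sobolev space $W^{r,q}$, in which trigonometric polynomials are dense. The $L^q$-error of the $J$-th partial sum in \eqref{eq LP} is therefore $o(2^{-Jr})$, and $\dist_{L^q}(g,tB^L)=o(t^{-\gamma})$.
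\end{remark}

\section{The Planar Case}\label{section plane}

Throughout this section $d=2$. Now $d/s_L<1$, so the chaining sum above is no longer dominated by the scale $\lambda=h^2$, and both halves of the argument need a new ingredient.

\subsection{Complexity}
Large second differences of a convex function can occur only on a thin set. To use this, we strengthen the induction hypothesis so that it accounts for clustered point sets.

\begin{lemma}\label{lemma plane complexity}
Let $\alpha_L=s_L-2$. There is $a_L\geq0$ with the following property. If a set $S\subset Q$ of $n$ points is $\eps$-shattered by $B^L$ and can be covered by at most $n/400$ squares of side $\ell\leq1$, then
\[
\eps n\lesssim\ell^{\alpha_L}\Lambda^{a_L},\qquad\text{where }\Lambda=\log(n/\ell).
\]
\end{lemma}

For $n\geq1600$ we can always take $\ell=40n^{-1/2}$. This gives $\eps\lesssim n^{-s_L/2}\log^{a_L}n$ and completes the proof of Lemma \ref{lemma complexity}.

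\begin{proof}
{\bf Smaller dependences.} We claim that Lemma \ref{lemma dependence} holds with $\diam(\spt\mu)\lesssim\ell$. We may assume that $\ell\leq n^{-1/2}$. In its proof, use $T(x)=x+\tau\nabla\Phi(x)$ with $\tau=cn\ell^2$ instead. This is a diffeomorphism of $\R^2$ with $1$-Lipschitz inverse. So the squares of a grid of mesh $\ell$ which meet $T(S)$ are contained in $T(E)$, where $E$ is the $2\ell$-neighborhood of $S$. We have $|E|\leq n\ell^2/16$. As $\Phi\in\Cv$, the integrals of $\Delta\Phi$ and $\det D^2\Phi$ over $E$ are bounded. Thus, for small $c$,
\[
|T(E)|=\int_E\big(1+\tau\Delta\Phi+\tau^2\det D^2\Phi\big)\d x\leq\frac{n\ell^2}{16}+C\tau\leq\frac{n\ell^2}8.
\]
Hence four points with $w(x)\leq2/n$ are mapped into the same grid square. As in \eqref{eq monotone}, they satisfy $|x_i-x_0|\lesssim\ell$ and $D_\Phi(x_i)\lesssim\ell^2/\tau\lesssim1/n$. This proves the claim, and Lemma \ref{lemma gaussian} applies to the new $\Pi$.

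{\bf Chaining.} The elements of $\mathcal V=\{U\sigma(f):f\in B^{L-1}\}$ have norm $\lesssim1/n$ in $L^1(\Pi)$ and norm at most $C_0\ell$ in $L^\infty(\Pi)$. Suppose that for some $D\geq\ell$
\begin{equation}\label{eq plane entropy}
\H(\mathcal V,L^\infty(\Pi),2\lambda)\lesssim D/\lambda\qquad\text{for }\ell/n\leq\lambda\leq C_0\ell.
\end{equation}
Two elements of $\mathcal V$ at uniform distance $\lesssim\lambda$ are at $L^2$-distance $\lesssim\sqrt{\lambda/n}$. So each of the $O(\Lambda)$ dyadic levels in \eqref{eq plane entropy} contributes $\lesssim\sqrt{D/n}$ to the chaining bound. The remainder has norm $\lesssim\ell/n$ and lies in a space of dimension at most $n$, so it contributes $\lesssim\ell/\sqrt n\leq\sqrt{D/n}$. By Lemma \ref{lemma gaussian},
\begin{equation}\label{eq plane conclusion}
\eps n\lesssim\Lambda\sqrt D.
\end{equation}
Since $B^0$ is three-dimensional, \eqref{eq plane entropy} holds for $L=1$ with $D=\ell\Lambda$. This proves the case $L=1$.

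{\bf Active tiles.} Let $L\geq2$, $\alpha=\alpha_{L-1}$, $a=a_{L-1}$ and $\varrho=\ell^{1/(1+\alpha)}\geq\ell$. Cover $Q$ by tiles from a grid of mesh $\varrho$, and assign each $\mu\in\spt\Pi$ to a tile which meets its support. Given $f\in B^{L-1}$, call a tile \emph{active} if $|\langle\mu,\sigma(f)\rangle|>\lambda$ for some $\mu$ assigned to it.

For smooth convex $\varphi$ and concentric disks $B_R\subset B_{4R}$, we have
\begin{equation}\label{eq oscillation}
\operatorname{osc}_{B_R}\nabla\varphi\lesssim\frac1R\int_{B_{4R}}\Delta\varphi\d x.
\end{equation}
To see this, center the disks at $0$ and subtract the tangent plane there. Then $0\leq\varphi\leq x\cdot\nabla\varphi$, so the mean of $\varphi$ on $\partial B_{4R}$ is at most $\frac1{2\pi}\int_{B_{4R}}\Delta\varphi$. By subharmonicity, this mean controls $\sup_{B_{2R}}\varphi$, which by convexity controls $R\sup_{B_R}|\nabla\varphi|$.

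Write $\sigma(f)=\varphi_1-\varphi_2$ with $\varphi_i\in\Cv$, and mollify the $\varphi_i$ slightly. In a disk of radius $C\varrho$ around an active tile, one of the gradients $\nabla\varphi_i$ oscillates by $\gtrsim\lambda/\ell$. By \eqref{eq oscillation}, $\Delta(\varphi_1+\varphi_2)$ has mass $\gtrsim\varrho\lambda/\ell$ in the enlarged disk. These disks have bounded overlap and the total mass is bounded. So there are at most
\[
k=\frac{C\ell}{\varrho\lambda}=\frac{C\varrho^\alpha}\lambda\gtrsim1
\]
active tiles, and at most $\exp(Ck\Lambda)$ possibilities for the set of active tiles.

{\bf Induction.} Fix one such set, and let $S'$ be the union of the supports of the dependences assigned to its tiles. Then $S'$ is covered by $Ck$ squares of side $\varrho$. If $n'$ points of $S'$ are $\lambda/2$-shattered by $B^{L-1}$, then either $n'<400\,Ck$, or the induction hypothesis applies and $\lambda n'\lesssim\varrho^\alpha\Lambda^a$. In both cases $n'\lesssim k\Lambda^a$. By Lemma \ref{lemma entropy}(1), in which the sum has $O(\Lambda)$ terms,
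\[
\H(B^{L-1},\ell^\infty(S'),\lambda)\lesssim k\Lambda^{a+3}.
\]
Two functions with this set of active tiles which lie in the same ball of the cover give elements of $\mathcal V$ at uniform distance at most $2\lambda$. So \eqref{eq plane entropy} holds with $D=\varrho^\alpha\Lambda^{a+3}$. The lemma follows from \eqref{eq plane conclusion}, because $\alpha_L=\frac\alpha{2(1+\alpha)}$.
\end{proof}

\subsection{Representation}
We replace the tensor products of random signs by functions which concentrate near a curve. The curve is chosen so that bounded oscillatory functions exhibit square root cancellation along it.

\begin{lemma}\label{lemma curve}
Let $\delta>0$ and $K\geq4$. There are a random smooth function $\beta:\R\to\R$ and a random variable $\Xi\geq1$ such that for all $m\in\N$
\[
\|\Xi\|_{L^m}\lesssim K^\delta,\qquad\|\beta\|_{C^2}\lesssim\Xi,\qquad\|\beta^{(m)}\|_\infty\lesssim\Xi K^{m-1},
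\]
and
\[
\Big\|\int_{-2}^2w(t,\beta(t))\d t\Big\|_{L^m}\lesssim K^{-1/2+\delta}
\]
for every real finite sum $w(t,y)=\sum_{|\zeta|\geq K}w_\zeta(t)e^{i\zeta y}$ with continuous $w_\zeta$ and $|w|\leq1$. Here $L^m$ refers to the probability space, and the constants depend only on $m$ and $\delta$.
\end{lemma}

\begin{proof}
{\bf Construction.} Fix an integer $J>1/\delta$ and let $\ell_j=(4/K)^{j/(2J)}$ for $0\leq j\leq J$. Let $X_{j,k},Y_{j,k}$ be independent, with a common Schwartz density whose characteristic function is supported in $[-1,1]$. Set
\[
\beta(t)=\sum_{j=0}^J\ \sum_{|k|\leq2/\ell_j+2}\ell_j^2\,\tilde\psi(t/\ell_j-k)\big(X_{j,k}+Y_{j,k}(t/\ell_j-k)\big).
\]
Let $\Xi$ be one plus the largest absolute value of these $O(K)$ variables. The first three bounds are immediate.

{\bf One interval.} Divide $[-2,2]$ into intervals $I$ with lengths in $[\ell_J/2,\ell_J]$, and let $Z_I=\int_Iw(t,\beta(t))\d t$. Given $I$ and $j$, choose $k$ such that $\tau=t/\ell_j-k\in[-1,1]$ for all $t\in I$. Let $\E'$ denote the expectation in $X_{j,k},Y_{j,k}$ alone. On $I$, these variables enter $\beta$ as $\ell_j^2(X_{j,k}+Y_{j,k}\tau)$. Since $K\ell_j^2\geq4$, we have $\E'Z_I=0$.

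Similarly, $\E'e^{i\zeta\beta(t)+i\zeta'\beta(t')}$ vanishes for $t,t'\in I$ unless $|\zeta+\zeta'|\leq\ell_j^{-2}$ and $|\zeta\tau+\zeta'\tau'|\leq\ell_j^{-2}$. For $|\zeta|\geq K$, these conditions imply $|t-t'|\leq2/(K\ell_j)$. As $|w|\leq1$, it follows that
\begin{equation}\label{eq variance}
\E'Z_I^2\leq\frac{4|I|}{K\ell_j}.
\end{equation}

{\bf Summation.} Let $\mathcal G_j$ be generated by the variables of levels less than $j$, and put $V_j=\sum_I\E[Z_I^2\,|\,\mathcal G_j]$. Then $V_0\leq16/K$ by \eqref{eq variance}. For $1\leq j\leq J$, group the terms of $V_j$ into consecutive blocks of length comparable to $\ell_{j-1}$. By \eqref{eq variance}, each block sum is $\lesssim\ell_{j-1}/(K\ell_j)\leq K^{\delta-1}$. Conditionally on $\mathcal G_{j-1}$, a block sum depends only on nearby variables of level $j-1$, so the blocks split into boundedly many independent families. Bernstein's inequality for non-negative bounded variables gives
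\[
\|V_j\|_{L^m}\lesssim\|V_{j-1}\|_{L^m}+K^{\delta-1}.
\]
Hence $\|V_J\|_{L^m}\lesssim K^{\delta-1}$. Finally, conditionally on $\mathcal G_J$, the $Z_I$ are centered, are bounded by $\ell_J=2K^{-1/2}$, and split into boundedly many independent families. Bernstein's inequality now yields $\|\sum_IZ_I\|_{L^m}\lesssim\|V_J\|_{L^m}^{1/2}+\ell_J\lesssim K^{-1/2+\delta}$.
\end{proof}

The next lemma completes the proof of Lemma \ref{lemma representation}, by induction from the case $L=1$.

\begin{lemma}
If $L\geq1$ and $A_L(N)\lesssim N^s$ with $s>2$, then $A_{L+1}(N)\lesssim N^{s'}$ for every $s'>\frac52-\frac1{2s-2}$.
\end{lemma}

\begin{proof}
{\bf Reduction.} Each piece $u_j$ with $j\geq1$ in the Littlewood--Paley decomposition splits into two pieces, one for each coordinate direction, by changing one factor of the multiplier at a time. By symmetry, it thus suffices to treat a trigonometric polynomial $u$ with $|u|\leq1$ and spectrum in $\{|\zeta_1|\leq4N,\ N\leq|\zeta_2|\leq4N\}$, where $N$ is large. Let
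\[
M=\lceil N^{1/(s-1)}\rceil,\qquad K=N/M\geq4,\qquad\text{so that }M^s\asymp KM^2.
\]
Put $\tilde u(y)=u(y/M)$, and let $W$ arise from $\tilde u$ by the Fourier multiplier $|\zeta_2|$. Then $|W|\lesssim K$ and $|\partial_2W|\lesssim K^2$.

{\bf Radon inversion along a curve.} Fix $\delta>0$ and let $\beta$ be as in Lemma \ref{lemma curve}, applied with $\delta/2$. For $k\in\{0,\dots,M\}^2$ and $b,c\in\R$, define
\[
R_k(b,c)=\frac1{2\pi}\int\tilde\psi(t)\,W\big(k_1+t,\ k_2+c+bt+\beta(t)\big)\d t.
\]
Applying Fourier inversion in $t$ to each exponential in $\tilde u$, we find that
\begin{equation}\label{eq inversion}
\tilde u(k+z)=\int_\R R_k\big(b,\ z_2-bz_1-\beta(z_1)\big)\d b\qquad\text{for }|z_1|\leq1.
\end{equation}

By Lemma \ref{lemma curve}, $\|R_k(b,c)\|_{L^m}\lesssim K^{1/2+\delta/2}$ for all $k,b,c$ and $m$. The function $R_k$ is $2\pi M$-periodic in $c$ and has Lipschitz constant $\lesssim K^2$. We take $m$ large and use a union bound over $k$ and over a grid of mesh $K^{-2}$ in $(b,c)$. This shows that we can fix a realization of $\beta$ for which
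\[
\Xi\lesssim N^\delta,\qquad\bar R(b):=\sup_{k,c}|R_k(b,c)|\lesssim K^{1/2}N^\delta\quad\text{for }|b|\leq N^{2\delta}.
\]
For $|b|>N^{2\delta}$, we integrate by parts $m$ times against $e^{i\zeta_2bt}$ in each of the $O(N^2)$ exponentials. This gives $\bar R(b)\lesssim N^2K(\Xi/|b|)^m$, which is $\lesssim|b|^{-4}$ for large $m$. With $\Gamma_b=N^\delta+|b|$, we conclude that
\begin{equation}\label{eq coefficient bound}
\int_\R\bar R(b)\,\Gamma_b^2\d b\lesssim K^{1/2}N^{7\delta}.
\end{equation}

{\bf Treating all cells at once.} It suffices to represent $u\sum_k\chi_k(M\cdot)$, where from now on $k$ runs over one of the $16$ residue classes $k^0+4\Z^2$. Let $\omega$ be smooth and $4$-periodic with $\omega(t)=t$ on $[-1,1]$, and put $z_j(x)=\omega(Mx_j-k^0_j)$. Then $z(x)=Mx-k$ on the support of $\chi_k(M\cdot)$. For $\bar R(b)\neq0$, define
\[
g_b=z_2-bz_1-\beta(z_1),\qquad v_{b,c}=\frac1{\bar R(b)}\sum_kR_k(b,c)\,\chi_k(M\cdot).
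\]
Since $g_b$ is a sum of two functions of one variable, Lemma \ref{lemma basic} and \eqref{eq modulation} give
\[
|g_b|\lesssim\Gamma_b,\qquad\|g_b\|_{\W^L}\lesssim M^2\Gamma_b,\qquad|v_{b,c}|\leq1,\qquad\|v_{b,c}\|_{\W^L}\lesssim KM^2.
\]

Choose real Schwartz functions $\Theta$ and $\kappa$ such that $\widehat{\Theta'}=1$ on $\{1\leq|\tau|\leq4\}$, $\spt\widehat\Theta\subseteq[-5,5]$, and $\int\kappa(a)e^{ia\tau}\d a=i\tau$ for $|\tau|\leq5$. Taking Fourier transforms, we see that
\[
R_k(b,y)=K\int R_k(b,c)\,\Theta'\big(K(y-c)\big)\d c,\qquad v\,\Theta'(y)=\int\kappa(a)\,\Theta(y+av)\d a\quad\text{for }|v|\leq1.
\]
Together with \eqref{eq inversion}, this gives the representation
\[
u\sum_k\chi_k(M\cdot)=K\iiint\bar R(b)\,\kappa(a)\,\Theta\big(Kg_b+av_{b,c}-Kc\big)\d a\d c\d b.
\]
Let $\Omega=|\Theta|+|\Theta'|+|\Theta''|$. By Lemma \ref{lemma basic}(3), applied to $\Theta(\cdot-Kc)$,
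\[
\big\|\Theta(Kg_b+av_{b,c}-Kc)\big\|_{\W^{L+1}}\lesssim KM^2(\Gamma_b+|a|)\int_{|y|\leq CK(\Gamma_b+|a|)}\Omega(y-Kc)\d y.
\]
Integrating against $K\d c$ gives $\lesssim K^2M^2(\Gamma_b+|a|)^2$. We then integrate in $a$ and $b$ and use \eqref{eq coefficient bound} to obtain
\[
\|u\|_{\W^{L+1}}\lesssim K^{5/2}M^2N^{7\delta}\asymp N^{\frac52-\frac1{2s-2}+7\delta}.\qedhere
\]
\end{proof}

\section{Discussion}\label{section discussion}

The Rademacher complexity of $B^L$ has order $n^{-1/2}$ for every $L$, so it cannot distinguish depths. The fat-shattering dimension does: for the purposes of entropy and approximation, $B^L$ behaves like a ball of smoothness $s_L$. In high dimension, almost all of the gain comes from the second hidden layer, since $s_1-d/2=3/2$, whereas $s_2-d/2=6/(d+3)$. For $d\geq5$, the gap $s_L-d/2$ decays geometrically at the rate $4/d$. Each further layer enlarges the function space, but none removes the curse of dimensionality.

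\subsection{Open Problems}
\begin{enumerate}
\item For $d\in\{2,3\}$ and $L\geq2$, we have not determined the factor $t^{o(1)}$. If $d=3$, the step from one to two hidden layers occurs exactly at the critical entropy exponent $p=1$, and a logarithmic correction may be present.
\item We do not treat the endpoint $r=s_L$, and we do not track how the constants depend on $d$ and $L$. What is the best rate if the depth may grow with $t$?
\item The upper bounds for the error and for the entropy hold for every data distribution, but the lower bounds require an absolutely continuous part. What are the exponents for measures on curved submanifolds?
\end{enumerate}

\appendix
\section{A Brief Review of Tree-Like Function Spaces}\label{appendix}

The spaces $\W^L$ were introduced in \cite{EWtree}, and $\W^1$ is Barron space. The norm of $\W^L$ is the Minkowski functional of $B^L$. Finite networks with $L$ hidden layers and path norm at most one are dense in $B^L$, so all our results apply equally to finite networks of unrestricted width. Since $B^L$ is convex and compact in $C^0(Q)$, the triangle inequality for $\|\cdot\|_{\W^L}$ extends to series and integrals. The following facts are elementary.

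\begin{lemma}\label{lemma basic}
Let $L\geq0$.
\begin{enumerate}
\item We have $1\in B^L$, $\|f\|_\infty\leq\|f\|_{\W^L}$ and $\|f\|_{\W^{L+1}}\leq2\|f\|_{\W^L}$.
\item Every $f\in B^L$ is the restriction to $Q$ of a difference of two functions in $\Cv$. The same holds for $\sigma(f)$.
\item If $\Theta\in C^2(\R)$ and $|f|\leq\lambda$ on $Q$, then
\[
\|\Theta(f)\|_{\W^{L+1}}\lesssim\big(1+\|f\|_{\W^L}\big)\int_{-\lambda-1}^{\lambda+1}\big(|\Theta|+|\Theta'|+|\Theta''|\big)\d y.
\]
\item If $|f_0|,\dots,|f_d|\leq1$ on $Q$, then $\|f_0\cdots f_d\|_{\W^{L+1}}\lesssim1+\sum_j\|f_j\|_{\W^L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction from $\sigma(1)=1$, $|\sigma(f)|\leq|f|$ and $f=\sigma(f)-\sigma(-f)$.

For (2), note that $\sigma(\varphi_1-\varphi_2)=\max\{\varphi_1,\varphi_2\}-\varphi_2$. The set of differences of functions in $\Cv$ is symmetric and convex, and it is closed in $C^0(Q)$ by the Arzel\`a--Ascoli theorem.

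For (3), we may take $\lambda=\|f\|_\infty\leq\|f\|_{\W^L}$. Then
\[
\Theta(f)=\Theta(-\lambda)+\Theta'(-\lambda)\,\sigma(f+\lambda)+\int_{-\lambda}^\lambda\Theta''(y)\,\sigma(f-y)\d y.
\]
Here $\|\sigma(f-y)\|_{\W^{L+1}}\leq2\|f\|_{\W^L}$ for $|y|\leq\lambda$, and the values $\Theta(-\lambda)$ and $\Theta'(-\lambda)$ are controlled by the integral in the statement.

For (4), apply (3) with $\Theta(y)=y^{d+1}$ to each term of the polarization identity
\[
f_0\cdots f_d=\frac1{2^{d+1}(d+1)!}\sum_{\xi\in\{\pm1\}^{d+1}}\xi_0\cdots\xi_d\Big(\sum_j\xi_jf_j\Big)^{d+1}.\qedhere
\]
\end{proof}

\end{document}
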